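\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tH}{\widetilde{H}}

\title[Whitehead products beyond fillable complexes]{Whitehead products in moment-angle complexes beyond fillable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

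\begin{document}

\begin{abstract}
A simplicial complex $K$ determines a map from its moment-angle complex to its Davis-Januszkiewicz space, and more generally a map of polyhedral products $w\colon\Z_K(\uX)\to DJ_K(\Sigma\uX)$. Iriye and Kishimoto identified $w$ with a wedge of iterated Whitehead products when $K$ is totally fillable and the $X_i$ are suspensions. We give a necessary and sufficient condition for $w$ to be a wedge of iterated higher Whitehead products, in the sense of Porter, for all connected $X_i$. The criterion is valid for a class containing all totally fillable and all $\lceil\dim K/2\rceil$-neighborly complexes, and we show that it fails one dimension beyond this range. For $\dim K\le2$ it gives a complete answer to a problem of Buchstaber and Panov, with products understood in Porter's sense.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moment-angle complex}

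Let $K$ be a simplicial complex on the vertex set $[m]=\{1,\ldots,m\}$. Toric topology studies $K$ through two spaces which go back to Davis and Januszkiewicz \cite{DJ}. The moment-angle complex $\Z_K$ consists of the points $z\in(D^2)^m$ for which $\{i\mid |z_i|<1\}$ is a face of $K$. The Davis-Januszkiewicz space $DJ_K$ consists of the points $x\in(\C P^\infty)^m$ for which $\{i\mid x_i\ne*\}$ is a face of $K$.

\subsection{Object of study}

These spaces form a homotopy fibration
$$\Z_K\xrightarrow{\widetilde{w}}DJ_K\to(\C P^\infty)^m.$$
Let $\widetilde{a}_i\colon S^2\to DJ_K$ be the bottom cell of the $i$-th coordinate. If $K$ is the boundary of a simplex, then $\widetilde{w}$ is a higher Whitehead product of the $\widetilde{a}_i$. Buchstaber and Panov \cite[Problem 8.4.5]{BP} asked whether $\widetilde{w}$ is a wedge of iterated higher Whitehead products whenever $\Z_K$ is a wedge of spheres. More generally, one wants to know for which $K$ this happens.

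\subsection{Previous work and aim}

The answer is positive for flag complexes \cite{GPTW,PT}. Complexes governed by their minimal non-faces were studied by Grbi\'c and Theriault \cite{GT} and by Iriye and Kishimoto \cite{IK1,IK3}. The main theorem of \cite{IK3} concerns totally fillable complexes, in which every full subcomplex can be made contractible by adding minimal non-faces. It identifies $\widetilde{w}$ with a wedge of the products \eqref{product} below, and it holds for polyhedral products of suspensions.

Abramyan and Panov \cite{AP} reproved the case of $\widetilde{w}$ by computing Hurewicz images. Amelotte and Briggs \cite{AB} realized by Whitehead products the part of the homology of $\Z_K$ generated by minimal non-faces, for any $K$. Certain substitution complexes are treated in \cite{A,AP}; see \cite{PTV} for a recent list of known cases. In the negative direction, Abramyan \cite{A} found a $3$-dimensional complex with a sphere which is not a combination of canonically chosen products with non-trivial inner brackets.

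The positive results above are sufficient conditions, and the homology classes they reach are spanned by boundaries of simplices and their joins. Our aim is a necessary and sufficient condition which covers general cycles and arbitrary connected spaces.

\subsection{Polyhedral product}

Let $\uX=\{X_i\}_{i=1}^m$ be pointed CW complexes. We write $\Z_K(\uX)$ and $DJ_K(\uX)$ for the polyhedral products \cite{BBCG} of the pairs $(CX_i,X_i)$ and $(X_i,*)$. Pinching the bases of the cones gives a map
$$w\colon\Z_K(\uX)\to DJ_K(\Sigma\uX).$$
For simply connected spaces $Y_i$, the fiber inclusion $\widetilde{w}\colon\Z_K(\Omega\uY)\to DJ_K(\uY)$ is $w$ followed by the evaluation maps \cite[Section 3]{IK3}. So a description of $w$ for all connected $X_i$ describes all these fiber inclusions.

Let $a_i\colon\Sigma X_i\to DJ_K(\Sigma\uX)$ be the inclusion and put $\hX^I=\bigwedge_{i\in I}X_i$. A minimal non-face $\sigma$ gives a higher Whitehead product $w_\sigma$ of the $a_i$ with $i\in\sigma$. An ordering $i_1,\ldots,i_l$ of $I-\sigma$, where $\sigma\subset I$, then gives
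\begin{equation}\label{product}
[\cdots[[w_\sigma,a_{i_1}],a_{i_2}],\cdots,a_{i_l}]\colon\Sigma^{|\sigma|-1}\hX^I\to DJ_K(\Sigma\uX).
\end{equation}

We take higher Whitehead products in the original sense of Porter \cite{P}. Thus a product is a set of homotopy classes, any of its elements may be used, and an inner bracket may vanish. The canonical products of \cite{A,AP} are particular elements of these sets; see \cite{Z}. We say that \emph{$w$ is a wedge of iterated Whitehead products} if $\Z_K(\uX)$ is equivalent to a wedge of spaces $\Sigma^d\hX^I$, on each of which $w$ is built from the $a_i$ with $i\in I$, each used once, by Porter products and linear combinations (Definition \ref{def W}). For $\widetilde{w}\colon\Z_K\to DJ_K$ we use the same phrase, but we allow the $\widetilde{a}_i$ to be repeated.

\subsection{Metastable complex}

Let $K_I$ be the full subcomplex on $I$. A complex is \emph{$k$-neighborly} if every set of at most $k+1$ vertices is a face. For a non-face $I$ of $K$, let $k_I$ be the largest $k$ such that $K_I$ is $k$-neighborly.

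\begin{definition}\label{def metastable}
$K$ is \emph{metastable} if, for every non-face $I$ and every $n>2k_I$, the group $\tH_n(K_I)$ is generated by the images of $\tH_n(K_J)$ for $J\subsetneq I$.
\end{definition}

Every $\lceil\dim K/2\rceil$-neighborly complex is metastable. So is every totally fillable complex, and every complex of dimension at most $2$ for which $\Z_K$ is a wedge of spheres (Propositions \ref{fillable} and \ref{dim 2}).

For a non-empty face $\tau$ of a complex $L$, put $L\setminus\tau=\{\sigma\in L\mid\tau\not\subset\sigma\}$. We write $\pi^s_n(L)$ for the $(n+1)$-st stable homotopy group of the unreduced suspension $\Sigma L$.

\begin{definition}
A class in $\tH_n(L)$ \emph{avoids} $\tau$ if it lies in the image of
$$\pi_n^s(L\setminus\tau)\to\tH_n(L\setminus\tau)\to\tH_n(L).$$
The complex $L$ is \emph{slack} if it is the boundary of a simplex, or if $\tH_*(L)$ is free and generated by classes each of which avoids some face. $K$ is \emph{totally slack} if all its full subcomplexes are slack.
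\end{definition}

A \emph{circuit} is a pure complex whose top reduced homology is infinite cyclic and generated by a cycle involving every facet. Connected closed orientable manifolds are examples. Circuits are the main obstruction to slackness (Proposition \ref{test}).

\subsection{Statement of the result}

We first determine the exact range of the theorem of \cite{IK3}. Suspensions are replaced by connected spaces, contractibility by acyclicity, and the special orderings of \cite{IK3} by arbitrary ones.

\begin{theorem}\label{main1}
For each $\emptyset\ne I\subset[m]$ let $\F(K_I)$ be a set of minimal non-faces of $K_I$, and for each $\sigma\in\F(K_I)$ choose any ordering of $I-\sigma$. The following are equivalent.
\begin{enumerate}
\item Each $K_I$ becomes acyclic when the simplices in $\F(K_I)$ are added.
\item For all connected $X_i$ there is a homotopy equivalence
$$\bigvee_{\emptyset\ne I\subset[m]}\bigvee_{\sigma\in\F(K_I)}\Sigma^{|\sigma|-1}\hX^I\xrightarrow{\simeq}\Z_K(\uX)$$
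whose composite with $w$ is the wedge of the products \eqref{product}.
\item The corresponding statement holds for $\widetilde{w}\colon\Z_K\to DJ_K$.
\end{enumerate}
\end{theorem}

The implication from (1) to (3) also follows from the argument of \cite{AP}. Our main theorem allows all iterated products.

\begin{theorem}\label{main}
Let $K$ be metastable. Then $w$ is a wedge of iterated Whitehead products for all connected $X_i$ if and only if $K$ is totally slack. The ``only if'' part holds for every simplicial complex.
\end{theorem}

In the following cases the criterion is combinatorial, and it decides the question for $\widetilde{w}$ itself.

\begin{theorem}\label{main2}
Suppose that $\dim K\le2$, or that $K$ is $(\dim K-1)$-neighborly. The following are equivalent.
\begin{enumerate}
\item $w$ is a wedge of iterated Whitehead products for all connected $X_i$.
\item $\widetilde{w}\colon\Z_K\to DJ_K$ is a wedge of iterated Whitehead products.
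\item $\Z_K$ is a wedge of spheres, and every full subcomplex of $K$ which is a circuit is the boundary of a simplex.
\end{enumerate}
The implication from {\rm(2)} to {\rm(3)} holds for every simplicial complex.
\end{theorem}

For instance, the $7$-vertex torus answers the question of Buchstaber and Panov in the negative even when all indeterminacy is allowed. Abramyan's complex, on the other hand, satisfies Theorem \ref{main}; see Section \ref{examples}.

It is natural to ask whether metastability can be dropped from Theorem \ref{main}. It cannot, and the bound $2k_I$ in Definition \ref{def metastable} cannot even be replaced by $2k_I+1$.

\begin{theorem}\label{main3}
There is a totally slack, $2$-neighborly complex $K$ of dimension $5$ such that $\Z_K$ is a wedge of spheres but $\widetilde{w}$ is not a wedge of iterated Whitehead products.
\end{theorem}

We do not obtain a criterion for arbitrary $K$, nor one for the narrower class of products used in \cite{A,AP}.

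\section{Metastable complex}

Homology has integer coefficients unless stated otherwise. A class is \emph{stably spherical} if it lies in the image of the stable Hurewicz map.

\subsection{Fillable complex}

\begin{proposition}\label{fillable}
Suppose that each $\tH_*(K_I)$ is free and generated by boundaries of minimal non-faces, as is the case if $K$ is totally fillable. Then $K$ is metastable and totally slack.
\end{proposition}

\begin{proof}
If $I$ is a minimal non-face, then $K_I$ is the boundary of a simplex and has homology only in degree $k_I$. Otherwise each generator $[\partial\sigma]$ comes from the proper full subcomplex $K_\sigma$, which is a sphere, and it avoids any vertex of $I-\sigma$.
\end{proof}

\subsection{Neighborly complex}

\begin{lemma}\label{neighborly}
Let $L$ be $k$-neighborly.
\begin{enumerate}
\item $\tH_n(L)=0$ for $n<k$, and $\tH_k(L)$ is generated by boundaries of minimal non-faces with $k+2$ vertices.
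\item If a non-zero class in $\tH_n(L)$ avoids some face, then it avoids a face $\tau$ with $k+1\le|\tau|\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $L$ has the same $k$-skeleton as the full simplex on its vertices.

For (2), suppose that the class avoids $\rho$. If $|\rho|\le k$, enlarge $\rho$ to a face $\tau$ with $k+1$ vertices; then $L\setminus\rho\subset L\setminus\tau$. If $|\rho|\ge n+2$, choose $\tau\subset\rho'\subset\rho$ with $|\tau|=n+1$ and $|\rho'|=n+2$. Represent the class by a stable map from $S^n$ to the skeleton $L^{(n)}$. After adding a multiple of $\partial\rho'\to L^{(n)}$, which is null-homotopic in $L$, the map has degree zero on the cell $\tau$. The cofibration $L^{(n)}\setminus\tau\to L^{(n)}\to S^n$ then shows that the class avoids $\tau$.
\end{proof}

\subsection{Circuit}

\begin{proposition}\label{test}
Let $L$ be an $n$-dimensional complex with free homology. Then $L$ is slack in each of the following cases.
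\begin{enumerate}
\item All classes are stably spherical, and the $n$-faces of $L$ do not generate a circuit.
\item $L$ is not a circuit, and either $n\le2$ or $L$ is $(n-1)$-neighborly.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For an $n$-face $\tau$, let $c_\tau\colon\tH_n(L)\to\mathbb{Z}$ take the coefficient of $\tau$. By the cofibration $L\setminus\tau\to L\to S^n$, the elements of $\ker c_\tau$ and all classes of degree less than $n$ avoid $\tau$. So it suffices to show that these kernels generate $\tH_n(L)$. In rank at most one this is the hypothesis. In higher rank, note that $\tH_n(L)$ is a direct summand of the chain group. Hence for each prime $p$, some two of the $c_\tau$ are linearly independent modulo $p$, and their kernels generate $\tH_n(L)$ after localization at $p$.

(2) If $n\le2$, then $\Sigma L$ is a wedge of circles and a simply connected complex of dimension at most $3$. Otherwise $\Sigma L$ is $(n-1)$-connected. In both cases all classes are stably spherical by the Hurewicz theorem. By (1) and its proof, it remains to treat the generator of $\tH_n(L)$ when the $n$-faces generate a circuit. Then $L$ has a facet $\rho$ of smaller dimension, and the generator is a cycle of $L\setminus\rho$. The same Hurewicz argument applies to $L\setminus\rho$. Indeed, in the neighborly case $\partial\rho$ bounds a cone in $L\setminus\rho$, so $L\simeq(L\setminus\rho)\vee S^{n-1}$.
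\end{proof}

\section{Polyhedral products and the map $w$}

In this section and the next, the $X_i$ need not be connected unless we say so. We work with compactly generated spaces.

\subsection{Smash product}

Let $\I=[0,1]$ be based at $0$, so that $CX=\I\wedge X$ and $X=\partial\I\wedge X$. When all $X_i=S^0$, we write $\RZ_K\subset\I^m$ for $\Z_K(\uX)$.

For a subcomplex $L$ of the simplex on $I$, consider the image of $\{t\in\I^I\mid\{i\mid0<t_i<1\}\in L\}$ in the smash power $\I^{\wedge I}$. Radial projection from $(1,\ldots,1)$ identifies it with $\Sigma L$, naturally in $L$. So projecting to the coordinates in $I$ and passing to the smash product gives a map
$$q_I\colon\Z_K(\uX)\to\Sigma K_I\wedge\hX^I.$$
By \cite[Theorem 2.10]{BBCG}, whose proof does not use connectivity, the sum of the suspensions of these maps is a homotopy equivalence
\begin{equation}\label{BBCG}
\Sigma\Z_K(\uX)\simeq\Sigma\bigvee_{\emptyset\ne I\subset[m]}\Sigma K_I\wedge\hX^I.
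\end{equation}
If $K$ is the boundary of a simplex, then $q_{[m]}$ is itself an equivalence. Indeed, it collapses a union of products of cones, all of whose intersections are contractible.

\begin{proposition}\label{dim 2}
If $\dim K\le2$ and $\Z_K$ is a wedge of spheres, then $K$ is metastable.
\end{proposition}

\begin{proof}
We only need to consider $k_I=0$ and $|I|\ge3$. Let $\{i,j\}\subset I$ be a non-face and put $R=I-\{i,j\}$. The Mayer-Vietoris boundary map of $K_I=K_{I-i}\cup K_{I-j}$ is, up to suspension, induced by the inclusion $K_I\subset K_{\{i,j\}}*K_R$. The composite of $q_I$ with the map induced by this inclusion is $q_{\{i,j\}}\wedge q_R$ preceded by the reduced diagonal of $\Z_K$, which is null-homotopic. Since $q_I$ is onto in homology, the boundary map vanishes.
\end{proof}

\subsection{Higher Whitehead product}

Let $A_1,\ldots,A_N$ be pointed CW complexes with $N\ge2$. For the boundary of the simplex on $N$ vertices, $w$ becomes a map
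$$\omega\colon S^{N-1}\wedge A_1\wedge\cdots\wedge A_N\to FW(\Sigma A_1,\ldots,\Sigma A_N)$$
into the fat wedge. Its cofiber is the product of the $\Sigma A_l$, and $\Sigma\omega$ is null-homotopic \cite{P}. The \emph{Porter product} $[f_1,\ldots,f_N]$ of maps $f_l\colon\Sigma A_l\to Y$ is the set of classes $\Phi\circ\omega$, where $\Phi\colon FW\to Y$ restricts to the $f_l$ up to homotopy. The product $w_\sigma$ is obtained by taking for $\Phi$ the inclusion of a fat wedge into $DJ_K(\Sigma\uX)$.

\begin{definition}\label{def W}
For $1\le d<|I|$ we define subgroups $\W(I,d)$ of $[S^d\wedge\hX^I,DJ_K(\Sigma\uX)]$ by induction on $|I|$. The generators are the elements of the products $[f_1,\ldots,f_N]$, where $I=I_1\sqcup\cdots\sqcup I_N$, $d=d_1+\cdots+d_N-1$, and for each $l$ either $f_l\in\W(I_l,d_l)$, or $I_l=\{i\}$, $d_l=1$ and $f_l=a_i$. Sources are identified by permuting smash factors.

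The map $w$ is a wedge of iterated Whitehead products if there is a homotopy equivalence from a wedge of spaces $S^d\wedge\hX^I$ to $\Z_K(\uX)$ whose composite with $w$ lies in $\W(I,d)$ on each summand.
\end{definition}

\subsection{Realizable class}

We say that a map $g\colon S^{n+1}\wedge\hX^I\to\Z_{K_I}(\uX)\subset\Z_K(\uX)$ \emph{realizes} $z\in\tH_n(K_I)$ if
\begin{itemize}
\item $w\circ g\in\W(I,n+1)$, and
\item $q_I\circ g\simeq\phi\wedge1$ for a map $\phi\colon S^{n+1}\to\Sigma K_I$ with Hurewicz image $z$.
\end{itemize}
Realizable classes form a subgroup. The next proposition extends the use of Hurewicz images in \cite{A,AP} to general spaces.

\begin{proposition}\label{criterion}
Suppose that the $X_i$ are connected and that each $\tH_*(K_I)$ is free with a basis of realizable classes. Then the wedge of the realizing maps is a homotopy equivalence onto $\Z_K(\uX)$.
\end{proposition}

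\begin{proof}
If $g$ realizes a class of $K_I$, then $q_J\circ g$ is constant unless $J\subset I$. So in homology the wedge is block triangular with respect to \eqref{BBCG}. The diagonal blocks are isomorphisms by the K\"unneth formula.

The source is simply connected, and so is the target. Indeed, we may assume that each $X_i$ has one $0$-cell. Then $\Z_K(\uX)$ is obtained from $\prod X_i$ by attaching cells of dimension at least $2$, and it contains each $CX_i$. Whitehead's theorem completes the proof.
\end{proof}

\subsection{Bracket with a face}\label{bracket}

Let $\tau=\{j_1,\ldots,j_r\}$ be a non-empty face of $K$, let $B=\Sigma A$, and put
$$D=(B\times\Z_{\partial\tau}(\uX))\cup\Big(*\times\prod_{i\in\tau}CX_i\Big).$$
For $r=1$ we have $\Z_{\partial\tau}(\uX)=X_{j_1}$. Consider the pinch map and the collapse map
$$(CA\times\Z_{\partial\tau}(\uX))\cup\Big(A\times\prod_{i\in\tau}CX_i\Big)\xrightarrow{\chi}D\xrightarrow{\kappa}B\wedge\Sigma\partial\tau\wedge\hX^\tau.$$
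The left space is the polyhedral product of $A,X_{j_1},\ldots,X_{j_r}$ over the boundary of a simplex. The composite $\kappa\chi$ is its equivalence with $S^r\wedge A\wedge\hX^\tau$, followed by the collapse of a disc in $S^r$. So $\kappa\chi$ is an equivalence. We put $\lambda=\chi\circ(\kappa\chi)^{-1}$, so that $\kappa\lambda\simeq1$.

The composite of $\lambda$ with the quotient map $D\to FW(B,\Sigma X_{j_1},\ldots,\Sigma X_{j_r})$ is $\pm\omega$. Hence, if $G\colon D\to\Z_K(\uX)$ is a map such that $wG$ factors through this quotient, then $wG\lambda$ lies in a Porter product up to sign.

\begin{proposition}\label{canonical}
\begin{enumerate}
\item For a minimal non-face $\sigma$, the inverse of the equivalence $q_\sigma\colon\Z_{K_\sigma}(\uX)\to\Sigma K_\sigma\wedge\hX^\sigma$ realizes $\pm[\partial\sigma]$, and its composite with $w$ is $w_\sigma$.
\item Let $g$ realize $z\in\tH_n(K_I)$, and let $\tau$ be a non-empty face disjoint from $I$ with $K_I*\partial\tau\subset K$. Then $(g\times1)\circ\lambda$ realizes $\pm z*[\partial\tau]\in\tH_*(K_{I\cup\tau})$.
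\end{enumerate}
In particular, for any $j\notin I$, the image of $z$ in $\tH_n(K_{I\cup j})$ is realized up to sign by a lift of $[wg,a_j]$.
\end{proposition}

\begin{proof}
(1) is the definition of $w_\sigma$. In (2), put $G=g\times1$. Then $wG$ factors through the fat wedge, so $wG\lambda\in\pm[wg,a_{j_1},\ldots,a_{j_r}]$. Moreover $q_{I\cup\tau}G$ is $(q_Ig\wedge1)\circ\kappa$ followed by the inclusion induced by $\Sigma K_I\wedge\Sigma\partial\tau=\Sigma(K_I*\partial\tau)\subset\Sigma K_{I\cup\tau}$. The last statement is the case $\tau=\{j\}$, where the condition on the join is vacuous.
\end{proof}

By iteration we get a lift $g_{\sigma,I}$ of the product \eqref{product}, and it realizes $\pm[\partial\sigma]\in\tH_*(K_I)$.

\begin{lemma}\label{diagonal}
$q_J\circ g_{\sigma,I}$ is null-homotopic for $J\ne I$.
\end{lemma}

\begin{proof}
It suffices to show that $g_{\sigma,I}$ becomes null-homotopic when any coordinate in $I$ is forgotten. For $I=\sigma$, the target becomes contractible. For the inductive step, consider $(g\times1)\circ\chi$ with $\tau=\{j\}$. If $j$ is forgotten, this map factors through $CA$. If another coordinate is forgotten, then $g$ becomes null-homotopic, and the map factors through $CX_j$ up to homotopy.
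\end{proof}

\section{Real moment-angle complex}

We now realize the classes which avoid a face. We first construct a map into $\RZ_K$, where Freudenthal's theorem is available, and then transfer it to $\Z_K(\uX)$. The transfer is based on the map $\RZ_K\times\prod X_i\to\Z_K(\uX)$ used in \cite{IK2,IK3}.

\subsection{Face-preserving map}

\begin{proposition}\label{real}
Let $K$ be $k$-neighborly and let $n\le2k$. Suppose that $z\in\tH_n(K)$ avoids a face $\tau\ne[m]$ with $r$ vertices, where $2\le r\le n+1$. Put $R=[m]-\tau$ and $p=n+2-r$. Then there is a map
$$f\colon S^p\times\partial\I^\tau\to\RZ_K\subset\I^R\times\I^\tau$$
with the following properties.
\begin{enumerate}
\item $f(*,t)=(0,t)$.
\item $f(b,t)_i=t_i$ whenever $i\in\tau$ and $t_i\in\{0,1\}$.
\item The class $\zeta=f_*([S^p]\times[\partial\I^\tau])$ satisfies $(q_{[m]})_*\zeta=z$, and $(q_I)_*\zeta=0$ for $I\ne[m]$.
\end{enumerate}
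\end{proposition}

\begin{proof}
Put $L=K\setminus\tau$. Then $\RZ_L$ consists of the points of $\RZ_K$ whose $\tau$-coordinates lie in $\partial\I^\tau$. By the hypothesis on $z$ and by \eqref{BBCG} for $L$, there is $\gamma\in\pi_{n+1}^s(\RZ_L)$ whose Hurewicz image has the property required of $\zeta$ in (3).

For a proper face $F$ of the cube $\I^\tau$, put
$$U_F=\RZ_K\cap(\I^R\times F),\qquad V_F=U_F/(0\times F).$$
The $V_F$ form a diagram of subcomplexes of $V=\RZ_L/(0\times\partial\I^\tau)$, and they cover $V$. Let $\Gamma$ be the spectrum of compatible families of stable maps $F_+\to V_F$. Since the barycentric subdivision of $F$ is the nerve of its poset of faces, $\Gamma$ is the homotopy limit of the diagram $\Sigma^\infty V_F$. A compatible family gives a stable map $\partial\I^\tau_+\to V$. Precomposing with a fixed stable map $S^{r-1}\to\partial\I^\tau_+$ of degree one, we get
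$$\epsilon\colon\pi_*(\Gamma)\to\pi^s_{*+r-1}(V).$$

We claim that $\epsilon$ is an isomorphism; this is a form of Poincar\'e duality for $\partial\I^\tau$. Both sides turn cofibrations of diagrams into long exact sequences. Every cubical cell of $V$ other than the basepoint lies in a unique smallest $V_F$. So, by the five lemma, it suffices to treat a diagram which is a fixed sphere $S^j$ on the faces containing a given face $F_0$, and a point elsewhere. Its colimit is $S^j$. Its $\Gamma$ is the spectrum of stable maps $\partial\I^\tau/C\to S^j$, where $C$ is the union of the faces not containing $F_0$. The complement of $C$ is the open star of $F_0$, which is an open $(r-1)$-disc. Thus $\partial\I^\tau/C$ is a sphere and the collapse onto it has degree one. This proves the claim.

Hence the image of $\gamma$ in $\pi^s_{n+1}(V)$ comes from a compatible family
$$S^p\wedge F_+\to\Omega^\infty\Sigma^\infty V_F.$$
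The space $U_F$ contains the $(k+1)$-skeleton of the cube $\I^R\times F$, so it is $k$-connected. By Freudenthal's theorem, $U_F\simeq V_F\to\Omega^\infty\Sigma^\infty V_F$ is $(2k+1)$-connected. Since
$$p+\dim F\le n+1\le2k+1,$$
we can deform the family, by induction on the faces, to a compatible family $S^p\times F\to U_F$ which is the inclusion on $*\times F$. These maps glue to a map $f$ into $\RZ_L$ satisfying (1) and (2).

By construction, $\zeta$ and the Hurewicz image of $\gamma$ agree in $H_{n+1}(V)$. They also agree in $H_{n+1}(\RZ_L)$, because $H_{n+1}(\partial\I^\tau)=0$. This gives (3).
\end{proof}

\subsection{Sweeping}

For $R\subset[m]$ put $X^R=\prod_{i\in R}X_i$. For $J\subset R$, let $\pi_J\colon X^R_+\to\hX^J$ be the projection, where $\hX^\emptyset=S^0$. For $p\ge1$, the sum of the maps $1\wedge\pi_J$ is the standard equivalence
$$\Pi\colon S^p\wedge X^R_+\to\bigvee_{J\subset R}S^p\wedge\hX^J.$$
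Let $\iota$ be the restriction of $\Pi^{-1}$ to $S^p\wedge\hX^R$, so that $(1\wedge\pi_R)\circ\iota\simeq1$. A pointed map $h\colon S^p\to\RZ_{K_R}$ gives a map
$$h^X\colon S^p\wedge X^R_+\to\Z_{K_R}(\uX),\qquad(b,x)\mapsto(h(b)_i\wedge x_i)_{i\in R}.$$

\begin{lemma}\label{sweep}
Let $K$ be $k$-neighborly with $k\ge1$. If $p\le k$, then $h^X\circ\iota$ is null-homotopic. If $p=k+1$, then it is a linear combination of maps $g_{\sigma,R}$ with $|\sigma|=p+1$.
\end{lemma}

\begin{proof}
The first statement holds because $\RZ_{K_R}$ is $k$-connected. Let $p=k+1$, and write $h_{\sigma,J}$ for $g_{\sigma,J}$ in the case where all $X_i=S^0$. By the Hurewicz theorem, \eqref{BBCG} and Lemmas \ref{neighborly} and \ref{diagonal}, $h$ is a linear combination of maps $h_{\sigma,J}$ with $\sigma\subset J\subset R$ and $|\sigma|=p+1$.

The construction in Section \ref{bracket} presents $g_{\sigma,J}$ as a zigzag of natural transformations between continuous functors of $\uX$, whose backward arrows are homotopy equivalences. A point of $X^R$ is a family of pointed maps $S^0\to X_i$. So each such functor $T$ has an assembly map $T(S^0,\ldots,S^0)\wedge X^R_+\to T(\uX)$, and these maps commute with natural transformations. At the two ends of the zigzag they are $1\wedge\pi_J$ and the map used to define $h^X$. Therefore
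$$h_{\sigma,J}^X\simeq g_{\sigma,J}\circ(1\wedge\pi_J).$$
Since $h\mapsto h^X$ is additive, we get $h^X\simeq(\bigvee_Jc_J)\circ\Pi$, where $c_J$ is a linear combination of the $g_{\sigma,J}$. Thus $h^X\circ\iota\simeq c_R$.
\end{proof}

\subsection{Realization}

\begin{theorem}\label{realization}
Let $K_I$ be $k$-neighborly and not the boundary of a simplex, and let $k<n\le2k$. If $0\ne z\in\tH_n(K_I)$ avoids a face, then $z$ is realized, up to sign, by a map $g$ with
$$w\circ g\in[u,a_{j_1},\ldots,a_{j_r}].$$
Here $\{j_1,\ldots,j_r\}$ is a face, and $u$ is a possibly zero linear combination of products \eqref{product} on the remaining vertices of $I$.
\end{theorem}

\begin{proof}
We may assume $I=[m]$. Since $z\ne0$ and $K$ is not the boundary of a simplex, $m\ge n+3$. By Lemma \ref{neighborly}, $z$ avoids a face $\tau=\{j_1,\ldots,j_r\}$ with $k+1\le r\le n+1$. Take $R$, $p$ and $f$ as in Proposition \ref{real}. Then $1\le p\le k+1$ and $p<|R|$.

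\emph{The map $G$.} For $i\in\tau$, let $X_i'$ be obtained by attaching the end $1$ of a whisker $[0,1]$ to the basepoint of $X_i$, with $0$ as the new basepoint. Let $c\colon X_i'\to X_i$ collapse the whisker, and let $\ell\colon X_i'\to[0,1]$ collapse $X_i$. The map $c$ is a pointed homotopy equivalence. Define
$$\beta\colon CX_i'\to\I,\qquad\beta(t\wedge x)=\min\{2t,\,2-2t,\,\ell(x)\}.$$
This function vanishes on $X_i'$. So applying it coordinatewise gives a map $\beta\colon\Z_{\partial\tau}(\uX')\to\partial\I^\tau$.

For $b\in S^p$, $x\in X^R$ and $v=(t_i\wedge x_i)_{i\in\tau}\in\Z_{\partial\tau}(\uX')$, put $y=f(b,\beta(v))$ and
$$G(b,x,v)_i=\begin{cases}y_i\wedge x_i&i\in R,\\ y_i\wedge c(x_i)&i\in\tau,\ t_i\le\frac12,\\ 1\wedge c(x_i)&i\in\tau,\ t_i\ge\frac12.\end{cases}$$
At $t_i=\frac12$ the last two formulas agree, since either $c(x_i)=*$, or $\ell(x_i)=1$ and then $y_i=1$ by Proposition \ref{real}(2). At $t_i=0$ we have $y_i=0$. So $G$ is well defined and continuous. It takes values in $\Z_K(\uX)$ because $y\in\RZ_K$.

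For $b=*$, the $R$-coordinates of $G$ are basepoints, and the others are given by the maps
$$\theta\colon CX_i'\to CX_i,\qquad\theta(t\wedge x)=\min\{2t,1\}\wedge c(x).$$
As $\tau$ is a face, $\theta$ extends $G$ over $*\times\prod_{i\in\tau}CX_i'$. After precomposing with $\iota$ in the variables $(b,x)$, we may therefore regard $G$ as a map on the space $D$ of Section \ref{bracket}, formed from $B=S^p\wedge\hX^R$ and $\uX'$. Put $g=G\lambda$, and use $c$ to identify its source with $S^{n+1}\wedge\hX^{[m]}$.

\emph{The composite $wg$.} If $v_i\in X_i'$, then $\beta(v_i)=0$ and the $i$-th coordinate of $wG$ is the basepoint. The other coordinates depend on $v_i$ only through $\beta(v_i)$. So $wG$ factors through the fat wedge of $B$ and the $\Sigma X_i'$. On $\Sigma X_i'$ it is homotopic to $a_i\circ\Sigma c$. On $B$ it is $u=w\circ h^X\circ\iota$, where $h=f(-,0)\colon S^p\to\RZ_{K_R}$. By Lemma \ref{sweep}, $u$ has the stated form, and in particular $u\in\W(R,p)$. After changing the sign of $g$ if necessary, we get $wg\in[u,a_{j_1},\ldots,a_{j_r}]$.

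\emph{The class of $g$.} For $S\subset\tau$, let $e_S\colon\RZ_K\to\RZ_K$ set the coordinates in $S$ equal to $1$. For $t\in\I^\tau$ with some coordinate in $\{0,\frac12,1\}$, put
$$f'(b,t)=e_{S(t)}f(b,\bar{t}\,),\qquad\bar{t}_i=\min\{2t_i,2-2t_i\},\quad S(t)=\{i\mid t_i\ge\tfrac12\}.$$
This is continuous by Proposition \ref{real}(2). The restriction of $q_{[m]}f'$ to $S^p\times\partial\I^\tau$ induces a map $\phi\colon S^p\wedge\Sigma\partial\tau\to\Sigma K$. We have
$$q_{[m]}G=\big(\phi\wedge\pi_R\wedge\textstyle\bigwedge c\big)\circ(\iota\wedge1)\circ\kappa$$
up to the order of the smash factors. Indeed, both sides give the basepoint if some $x_i$ lies on a whisker, and otherwise $\beta(v)=\bar{t}$. Hence $q_{[m]}g\simeq\pm\phi\wedge1$.

Cut $\I^\tau$ into $2^r$ cubes along the hyperplanes $t_i=\frac12$. The cycle $\partial\I^\tau$ is the sum of their boundaries, and $t\mapsto\bar{t}$ has degree $(-1)^{|S|}$ on the cube corresponding to $S$. So
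$$f'_*([S^p]\times[\partial\I^\tau])=\sum_{S\subset\tau}(-1)^{|S|}(e_S)_*\zeta.$$
For $S\ne\emptyset$, the map $e_S$ factors through the projection to $\RZ_{K_{[m]-S}}$. This projection kills $\zeta$, by Proposition \ref{real}(3) and \eqref{BBCG}. The sum is therefore $\zeta$, and the Hurewicz image of $\phi$ is $z$.
\end{proof}

\section{Obstruction}

\subsection{Stable triviality}

Let $Y_i$ be simply connected pointed CW complexes. The projection $DJ_K(\uY)\to\prod Y_i$ is onto in homotopy groups, so $\widetilde{w}\colon\Z_K(\Omega\uY)\to DJ_K(\uY)$ is injective in homotopy groups. We consider Porter products $\Phi\circ\omega$ in $DJ_K(\uY)$ whose arguments are maps from spheres of dimension at least $2$.

\begin{lemma}\label{face}
Let $b_i\colon S^{n_i}\to Y_i$ be non-zero in rational homology for $i\in\tau$. Suppose that the $b_i$ are among the arguments of a non-empty Porter product in $DJ_K(\uY)$. Then $\tau$ is a face, unless $\tau$ is a minimal non-face and there are no other arguments.
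\end{lemma}

\begin{proof}
Otherwise there is a non-face $\sigma\subset\tau$ such that the fat wedge contains $\prod_{i\in\sigma}S^{n_i}$. Choose $v_i\in H^{n_i}(Y_i;\Q)$ non-zero on $b_i$. The class $\prod_{i\in\sigma}v_i$ vanishes in $DJ_K(\uY)$, since the map to $\widehat{Y}^\sigma$ is constant. But modulo decomposables, $v_i$ pulls back to a non-zero multiple of the $i$-th generator of the cohomology of $\prod S^{n_i}$. So the product pulls back non-trivially, a contradiction.
\end{proof}

For a face $\rho$ of $K_I$ we have
$$\Sigma K_I/\Sigma(K_I\setminus\rho)=\Sigma\,\mathrm{lk}_{K_I}(\rho)\wedge S^{|\rho|},$$
where for $\rho=\emptyset$ we read $\Sigma(K_I\setminus\rho)$ as a point. This quotient and the evaluation maps $\Sigma\Omega Y_i\to Y_i$ for $i\in\rho$ define
$$\delta_\rho\colon\Sigma K_I\wedge\widehat{\Omega Y}^I\to\Sigma\,\mathrm{lk}_{K_I}(\rho)\wedge\widehat{Y}^\rho\wedge\widehat{\Omega Y}^{I-\rho}.$$

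\begin{lemma}\label{stable}
Suppose that $\widetilde{w}\circ g\simeq\Phi\circ\omega$, and that the $j$-th coordinate $FW\to Y_j$ of $\Phi$ is null-homotopic for all $j\notin\tau$. If $\rho=\tau\cap I$ is a face, then $\delta_\rho\circ q_I\circ g$ is stably null-homotopic.
\end{lemma}

\begin{proof}
Let $E$ be the polyhedral product of the pairs $(Y_i,*)$ for $i\in\tau$ and $(C\Omega Y_i,\Omega Y_i)$ for $i\notin\tau$. Applying the path-loop fibrations in the latter coordinates gives a homotopy fibration
$$E\to DJ_K(\uY)\to\prod_{j\notin\tau}Y_j;$$
see \cite[Lemma 2.3.1]{DS}. The map $\widetilde{w}$ factors through $E$ by evaluation in the coordinates of $\tau$.

By hypothesis $\Phi$ lifts to $E$. Since $E\to DJ_K(\uY)$ is injective in homotopy groups, the image of $g$ in $\pi_*(E)$ factors through $\omega$. So it is stably trivial. Finally, $\delta_\rho\circ q_I$ factors through $E$: it is the map to $E$ followed by the projection to the smash product of the coordinates in $I$.
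\end{proof}

\subsection{Davis-Januszkiewicz space}

Call $g\in\pi_N(\Z_K)$ a \emph{Porter element} if $\widetilde{w}\circ g$ lies in a Porter product each of whose arguments is some $\widetilde{a}_i$ or an arbitrary class of degree at least $3$. Let $\tau$ be the set of $i$ such that $\widetilde{a}_i$ is an argument. If $\widetilde{w}$ is a wedge of iterated Whitehead products, then the Hurewicz images of Porter elements generate $\tH_*(\Z_K)$.

\begin{proposition}\label{DJ obstruction}
Let $g$ be a Porter element, and let $z\in\tH_{N-|I|-1}(K_I)$ be the Hurewicz image of $q_I\circ g$.
\begin{enumerate}
\item If $\rho=\tau\cap I$ is a face, then $z$ comes from $K_I\setminus\rho$. For $\rho=\emptyset$ this means $z=0$.
\item If $K_I$ is a circuit of dimension $n=N-|I|-1$ other than the boundary of a simplex, then $z=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{stable} with $Y_i=\C P^\infty$. Its hypothesis holds because maps $FW\to\C P^\infty$ are detected on the $2$-spheres. The map $S^2\to\C P^\infty$ is split injective on cellular chains, so $z$ vanishes in $H_*(K_I,K_I\setminus\rho)$.

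(2) If $\tau\cap I$ is a face, then (1) applies, and no non-zero $n$-cycle of $K_I$ misses a face. Otherwise, Lemma \ref{face} shows that $\tau$ is a minimal non-face contained in $I$ and that $N=2|\tau|-1$. Since $|\tau|\le n+2$ and $|I|\ge n+3$, this gives $N\le2n+3<n+|I|+1$, a contradiction.
\end{proof}

\subsection{Spheres of distinct dimensions}

\begin{proposition}\label{necessity}
Let $X_i=S^{M_i}$ with $M_i=2^i(2m+4)$. If $w$ is a wedge of iterated Whitehead products, then $K$ is totally slack.
\end{proposition}

\begin{proof}
The numbers $M_I=\sum_{i\in I}M_i$ are distinct multiples of $2m+4$. So by \eqref{BBCG},
$$\tH_{M_I+d}(\Z_K(\uX))\cong\tH_{d-1}(K_I)\qquad(1\le d\le m).$$
This group is free, with a basis given by the wedge summands $g\colon S^d\wedge\hX^I\to\Z_K(\uX)$. Fix such a summand, where $I$ is not a minimal non-face, and put $N=M_I+d$. We show that its class is a sum of classes avoiding faces.

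Let $Y_i$ be the Postnikov section of $S^{M_i+1}$ whose homotopy groups lie in the interval $\Delta_i=[M_i+1,M_i+m+2]$. The adjoint $X_i\to\Omega Y_i$ is $(M_i+m+2)$-connected. Hence, on stable homotopy groups in degree $N$, the map $\delta_\rho$ is identified with
$$\pi^s_d(\Sigma K_I)\to\pi^s_d(\Sigma K_I/\Sigma(K_I\setminus\rho)).$$

Write $wg=\sum_ln_l\,\Phi_l\circ\omega$ in terms of the generators of $\W(I,d)$, and push this equation forward to $DJ_K(\uY)$. As $|I|\ge2$, the number $N$ lies in no $\Delta_j$. So each $\Phi_l\circ\omega$ has a unique lift $g_l\in\pi_N(\Z_K(\Omega\uY))$, and the image of $g$ is $\sum n_lg_l$.

Let $\tau_l\subset I$ be the set of $i$ such that $a_i$ is an argument of the $l$-th product. It is a face by Lemma \ref{face}. The positive-dimensional cells of the $l$-th fat wedge have dimensions $M_J+e$, where $1\le e\le m$ and $J$ is a union of blocks of the corresponding partition of $I$. Such a dimension lies in $\Delta_j$ only if $J=\{j\}$. So the $j$-th coordinate of $\Phi_l$ is null-homotopic for $j\notin\tau_l$.

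By Lemma \ref{stable}, $q_Ig_l\in\pi_d^s(\Sigma K_I)$ comes from $\Sigma(K_I\setminus\tau_l)$, and it is zero if $\tau_l=\emptyset$. The class of $g$ is the corresponding linear combination of the Hurewicz images, as required.
\end{proof}

\section{Main theorem}

\subsection{Proofs of Theorems \ref{main1}, \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
By the homology exact sequence of a pair, (1) says that the classes $[\partial\sigma]$ with $\sigma\in\F(K_I)$ form a basis of $\tH_*(K_I)$. Then Proposition \ref{criterion}, applied to the maps $g_{\sigma,I}$ with suitable signs, gives (2). Taking $X_i=S^1$ gives (3).

Assume (3). Since $\widetilde{w}$ is injective in homotopy groups, the equivalence is the wedge of the $g_{\sigma,I}$ up to signs. By Lemma \ref{diagonal} it is block diagonal in homology. So each block is an isomorphism, which is (1).
\end{proof}

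\begin{proof}[Proof of Theorem \ref{main}]
Necessity, for any $K$, is Proposition \ref{necessity}. Let $K$ be metastable and totally slack. By Proposition \ref{criterion}, it suffices to show that every class in $\tH_n(K_I)$ is realizable. We use induction on $|I|$, and we may assume that $I$ is a non-face.

For $n\le k_I$, apply Lemma \ref{neighborly}(1) and Proposition \ref{canonical}. For $n>2k_I$, the group is generated by classes from proper full subcomplexes, so the induction hypothesis and Proposition \ref{canonical} apply. For $k_I<n\le2k_I$, the group is zero if $K_I$ is the boundary of a simplex. Otherwise it is generated by classes avoiding faces, and Theorem \ref{realization} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Taking $X_i=S^1$ shows that (1) implies (2). Proposition \ref{DJ obstruction}(2) shows that (2) implies (3), for any $K$.

Assume (3). All $\tH_*(K_I)$ are free by \eqref{BBCG}, so $K$ is totally slack by Proposition \ref{test}(2). If $\dim K\le2$, then $K$ is metastable by Proposition \ref{dim 2}. Otherwise it is metastable because $\dim K\le2(\dim K-1)$. Theorem \ref{main} now gives (1).
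\end{proof}

\begin{remark}
Suppose that all $\tH_*(K_I)$ are free and consist of realizable classes. Then the same holds for $K'=(K*\partial\tau)\cup\tau$, where $\tau$ is a set of new vertices. Indeed, the homology of the new full subcomplexes is free and generated by classes $z*[\partial\tau]$ and $[\partial(\tau\cup v)]$, so Proposition \ref{canonical} applies. Thus the theorem of \cite{A} on nested substitution complexes also extends to all connected $X_i$.
\end{remark}

\subsection{Proof of Theorem \ref{main3}}

Put $\sigma_1=\{1,2,3\}$, $\sigma_2=\{4,5,6\}$, $\sigma_3=\{7,8,9\}$, and
$$L=\partial\sigma_1*\partial\sigma_2*\partial\sigma_3,\qquad K=L\cup\{\sigma_1,\sigma_2,\sigma_3\}.$$
Then $K$ is $2$-neighborly of dimension $5$. Its minimal non-faces are the sets $\sigma_i\cup v$ with $v\notin\sigma_i$.

\emph{$K$ is totally slack.} The complex $L_I$ is a cone unless $I$ is a union of blocks $\sigma_i$. If $I$ is a non-face, then $K_I$ is homotopy equivalent to the wedge of $L_I$ and one sphere $\partial(\sigma_i\cup v)$ for each block $\sigma_i\subset I$. So $\tH_*(K_I)$ is free. It is generated by boundaries of minimal non-faces and, when $I$ is a union of at least two blocks, by the sphere $L_I$, which avoids a block. Hence $K$ is totally slack. We also see that $H_{15}(\Z_K)\cong H_5(K)\cong\mathbb{Z}$.

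\emph{$\Z_K$ is a wedge of spheres.} By Proposition \ref{canonical} and Theorem \ref{realization}, all the generators above except $[L]$ are realizable. The class $[L]$ corresponds to the fundamental class of $\Z_L=(S^5)^3$. Each factor $S^5$ bounds a disc in $\Z_K$, so the inclusion of $\Z_L$ factors up to homotopy through
$$(S^5)^3/(S^5\vee S^5\vee S^5)=(S^{10}\vee S^{10}\vee S^{10})\cup e^{15}.$$
The attaching map of the top cell is stably trivial and lies in the stable range, so it is trivial. Thus the Hurewicz map of $\Z_K$ is onto its free reduced homology, and $\Z_K$ is a wedge of spheres.

\emph{Every Porter element $g\in\pi_{15}(\Z_K)$ has zero Hurewicz image.} Let $\Phi\colon FW\to DJ_K$ define $g$, and let $\tau$ be as in Proposition \ref{DJ obstruction}. By Lemma \ref{face}, $\tau$ is a face, since the exceptional case gives degree $7$. If $\tau\in L$, then Proposition \ref{DJ obstruction}(1) proves the claim, because $L$ is a circuit and contains all $5$-faces of $K$. So by symmetry we may assume $\tau=\sigma_1$.

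We now use rational coefficients. Recall that $H^*(DJ_K)$ is the Stanley-Reisner ring $\Q[K]$ on classes $v_1,\ldots,v_9$. Let $E\to DJ_K$ be the torus bundle with Euler classes $v_4,\ldots,v_9$, and let $E'\to E$ be the circle bundle with Euler class $v_1$. Then $\Phi$ lifts to $E$, and $\Z_K$ maps to $E'$. Since $DJ_K$ is formal \cite{NR}, the spaces $E$, $E'$ and $\Z_K$ are modeled by the Koszul algebras $\Lambda[u_j]\otimes\Q[K]$ with $du_j=v_j$, where $j$ runs over the respective Euler classes.

Put $\varepsilon=u_4v_5v_6$ and $\varepsilon'=u_7v_8v_9$. In $H^*(E)$ we have the classes
$$\alpha=[v_1\varepsilon],\qquad\beta_2=[v_2\varepsilon'],\qquad\beta_3=[v_3\varepsilon'],\qquad\gamma=[\varepsilon\varepsilon'],$$
and they satisfy
\begin{equation}\label{relations}
v_1v_2\gamma=\alpha\beta_2,\qquad v_3\beta_2=v_2\beta_3,\qquad v_2v_3\alpha=0.
\end{equation}
The class $\xi=[u_1v_2v_3\varepsilon\varepsilon']\in H^{15}(E')$ has fiber integral $v_2v_3\gamma$. It restricts to a generator of $H^{15}(\Z_K)$, since it gives the top class in the Koszul cohomology of $\Q[L]$.

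Let $P$ be the $16$-dimensional product of spheres containing $FW$. Then $H^j(P)\cong H^j(FW)$ for $j\le15$, and $H^{15}(FW)=0$. So we may pull the classes above back to $H^*(P)$, where \eqref{relations} still holds.

The classes $v_2$ and $v_3$ lie in different tensor factors of $H^*(P)$, so $(v_2)\cap(v_3)=(v_2v_3)$ as ideals. By the second relation, $v_3\beta_2=v_2v_3\beta$ for some $\beta\in H^*(P)$. The other two relations now give
$$v_1\cdot v_2v_3\gamma=\alpha\cdot v_3\beta_2=v_2v_3\alpha\beta=0\quad\text{in }H^{16}(P).$$

Let $P'\to P$ be the circle bundle with Euler class $v_1$, and let $FW'$ be its restriction to $FW$. Then $\Phi$ is covered by a bundle map $\Phi'\colon FW'\to E'$. By the Gysin sequence, some $\xi'\in H^{15}(P')$ has fiber integral $v_2v_3\gamma$. As $H^{15}(FW)=0$, the restriction of $\xi'$ to $FW'$ equals $\Phi'^*\xi$.

The map $\omega$ lifts to $\omega'\colon S^{15}\to FW'$, which is null-homotopic in $P'$ because $\omega$ is null-homotopic in $P$. So $\xi$ vanishes on $\Phi'\circ\omega'$. This map is the image of $g$ in $\pi_{15}(E')$. Hence the Hurewicz image of $g$ is zero, and $\widetilde{w}$ is not a wedge of iterated Whitehead products.\qed

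\subsection{Examples}\label{examples}

\begin{example}
Let $S$ be a $1$-neighborly triangulation of a closed orientable surface of positive genus, such as the $7$-vertex torus. By \cite[Theorem 1.6]{IK2}, the splitting \eqref{BBCG} desuspends for $\lceil\dim K/2\rceil$-neighborly complexes. Each $\Sigma S_I$ is a wedge of spheres, hence so is $\Z_S$. Since $S$ is a circuit, $\widetilde{w}$ is not a wedge of iterated Whitehead products.

Now let $K=S\cup\sigma$ for a missing triangle $\sigma$. The curve $\partial\sigma$ does not separate $S$, since otherwise there would be non-adjacent vertices on its two sides. So it is primitive in $H_1(S_I)$ whenever $\sigma\subset I$. It follows that all $\tH_*(K_I)$ are free, that $H_2(K_I)=0$ for proper subsets $I$, and that $H_2(K)$ is generated by $[S]$, which misses $\sigma$. By Proposition \ref{test}(2) and Theorem \ref{main}, $w$ is a wedge of iterated Whitehead products for all connected $X_i$. Here the top class is not spanned by boundaries of simplices or their joins.
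\end{example}

\begin{example}
Abramyan's complex \cite{A} is the full subcomplex on $\sigma_1\cup\sigma_2$ of the complex in the proof of Theorem \ref{main3}. It is $2$-neighborly, $3$-dimensional and totally slack, so Theorem \ref{main} applies. Take $\tau=\sigma_2$ in the proof of Theorem \ref{realization}. This places the exceptional sphere $S^{10}$ in the Porter product
$$[[\widetilde{a}_1,\widetilde{a}_2,\widetilde{a}_3],\widetilde{a}_4,\widetilde{a}_5,\widetilde{a}_6].$$
The inner bracket vanishes, and such products are not admitted in \cite{A}.
\end{example}

\begin{thebibliography}{GPTW}

\bibitem[A]{A} S. Abramyan, \emph{Iterated higher Whitehead products in topology of moment-angle complexes}, arXiv:1708.01694.

\bibitem[AP]{AP} S. Abramyan and T. Panov, \emph{Higher Whitehead products in moment-angle complexes and substitution of simplicial complexes}, arXiv:1901.07918.

\bibitem[AB]{AB} S. Amelotte and B. Briggs, \emph{Homotopy types of moment-angle complexes associated to almost linear resolutions}, arXiv:2506.15457.

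\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem[BP]{BP} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem[DJ]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[DS]{DS} G. Denham and A. I. Suciu, \emph{Moment-angle complexes, monomial ideals, and Massey products}, Pure Appl. Math. Q. \textbf{3} (2007), 25--60.

\bibitem[GPTW]{GPTW} J. Grbi\'c, T. Panov, S. Theriault and J. Wu, \emph{The homotopy types of moment-angle complexes for flag complexes}, arXiv:1211.0873.

\bibitem[GT]{GT} J. Grbi\'c and S. Theriault, \emph{Higher Whitehead products in toric topology}, arXiv:1011.2133.

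\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, \emph{Polyhedral products for shifted complexes and higher Whitehead products}, arXiv:1505.04892.

\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51.

\bibitem[IK3]{IK3} K. Iriye and D. Kishimoto, \emph{Whitehead products in moment-angle complexes}, arXiv:1807.00087.

\bibitem[NR]{NR} D. Notbohm and N. Ray, \emph{On Davis-Januszkiewicz homotopy types I; formality and rationalisation}, Algebr. Geom. Topol. \textbf{5} (2005), 31--51.

\bibitem[PT]{PT} T. Panov and S. Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, arXiv:1709.00388.

\bibitem[PTV]{PTV} T. Panov, S. Theriault and F. Vylegzhanin, \emph{Iterated Whitehead products in the homotopy groups of polyhedral products}, arXiv:2606.13165.

\bibitem[P]{P} G. J. Porter, \emph{Higher order Whitehead products}, Topology \textbf{3} (1965), 123--135.

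\bibitem[Z]{Z} E. Zhuravleva, \emph{Adams-Hilton models and higher Whitehead brackets for polyhedral products}, arXiv:2112.10013.

\end{thebibliography}

\end{document}
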